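# Dense auto-hetero associative memories disentangle mixtures up to their storage capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebbian modules that repel one another can split a mixture of stored patterns into its constituents. For modules of $N$ neurons with $P$-body couplings, a mean-field computation and simulations recently showed this for a number of patterns $K$ linear in $N$. Here we raise the load to $K=\alpha N^{P-1}$ and give proofs. For small $\alpha$, the parallel dynamics follows the low-load self-consistency map for exponentially long times, is trapped by its stable solutions, and leaves unstable mixtures in $O(\ln N)$ steps. If the modules are updated in turn, with a self-tuned noise level, the network recovers every constituent of a mixture of any fixed size, with a fraction $O(\alpha)$ of wrong bits. Recovery can be made exact up to the sharp threshold $N^{P-1}/(2(2P-3)!!\ln N)$, and a vanishing error fraction can be sustained only if $K=o(N^{P-1})$. As an application, mixtures sent through a binary symmetric channel are decoded at every flip rate below one half.

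## 1 Introduction and context

The Hopfield model [1] stores patterns as attractors of a neural dynamics. Hebb's rule also creates attractors that overlap with several patterns at once [2], and these mixtures are usually counted as retrieval errors. Two lines of research bear on the present work.

The first concerns *dense* networks. With $P$-body couplings, $N$ neurons store a number of patterns of order $N^{P-1}$ if a few errors are tolerated [3,4]. A given pattern is exactly stable below

$$K_c=\frac{N^{P-1}}{2\,(2P-3)!!\,\ln N}\tag{1.1}$$

patterns [5,6]. Retrieval from a corrupted copy of a single pattern is analyzed in [7,8]. Mixtures survive as zero-temperature fixed points up to loads of order $K_c$ [9].

The second concerns *modular* networks with repulsive couplings among the modules. These can perform *pattern disentanglement*: all modules start from the same mixture and each ends on a different constituent [10–12]. Agliari, Alessandrelli, Barra and Fachechi [13] introduced the dense version of this architecture and reached $K=\Theta(N)$. Assuming self-averaging, they derive self-consistency equations and define the disentangling region as the one where the mixture is unstable and the disentangled solution is stable. They check this picture by simulations and leave the regime $K\propto N^{P-1}$ open.

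In this paper we treat that regime and obtain three results.

- The stability criterion of [13] holds for $K\le\alpha N^{P-1}$ and small $\alpha$, with the dynamics unchanged (Theorem 1). For the network simulated there, the load grows from order $N$ to order $N^3$.
- With the same couplings and a different update schedule, disentanglement succeeds with probability tending to one, for any number of modules (Theorem 2). We know of no earlier proof of this kind for these networks at any load.
- The order $N^{P-1}$ is optimal for a vanishing error fraction, and the threshold for exact disentanglement is $K_c$ (Theorem 3).

The main difficulty is the escape from the mixture. The constituents are tied up to fluctuations of order $N^{-1/2}$, whereas the slow noise of the other patterns exerts fields of order $\sqrt\alpha$ and might pin the network. We show that this noise loses memory geometrically, so that it cannot cancel the growth of the thermal fluctuations.

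Several of our tools have antecedents. A small operator norm for the discrete Hessian is used in [14] to prove fast mixing of Glauber dynamics. Noise-induced escape from a saddle is classical in finite dimension [15,16]. A drift weaker than the disorder also occurs in tensor PCA, where it is handled by comparison with a null model [17]. Our schedule is modeled on the tensor power method with deflation [18].

## 2 The model and its dynamical description

The network has $L\ge2$ modules $\sigma^a\in\{-1,1\}^N$ and stores $K\ge L$ patterns $\xi^\mu$ with independent Rademacher entries. The Mattis magnetizations are

$$m_\mu^a=\frac1N\sum_{i=1}^N\xi_i^\mu\sigma_i^a,\qquad \mathbf m_\mu=(m_\mu^1,\dots,m_\mu^L).$$

We write $\mathbf m_\mu^{(i)}$ when site $i$ is omitted from the sums. The auto- and hetero-associative orders satisfy $4\le P\le D$, with $P$ and $D/2$ even. The local fields of [13] read

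$$\hat h_i^a=\sum_{\mu=1}^K\xi_i^\mu\,\varphi^a(\mathbf m_\mu^{(i)})+\theta h_i,\qquad
\varphi^a(x)=\frac P2x_a^{P-1}-\frac{\lambda D}{2}x_a^{D/2-1}\sum_{b\ne a}x_b^{D/2}.\tag{2.1}$$

Expanding the powers gives contractions of the Hebbian tensors $J^{(n)}=N^{1-n}\sum_\mu(\xi^\mu)^{\otimes n}$, $n=P,D$, over indices different from $i$. Thus the network needs only the tensors and the cue $h\in\{-1,1\}^N$.

An *update* of module $a$ redraws its neurons independently, with means $\tanh(\beta\hat h_i^a)$. The *parallel dynamics* of [13] updates all modules at every step. All modules start from $h$.

The cue mixes the first $L$ patterns, which we call condensed. Given the patterns, its entries are independent, $h_i$ is drawn by a fixed rule from $(\xi_i^1,\dots,\xi_i^L)$, and

$$\mathbb E[h_i\xi_i^\mu]=m_0>0,\qquad \mu=1,\dots,L.\tag{2.2}$$

This covers $h=\operatorname{sign}(\xi^1+\dots+\xi^L)$, with ties broken at random, and its noisy versions.

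Throughout, $L,P,D$, the control parameters and the law of the cue are fixed, and $N$ is large. Constants $C$ do not depend on $N$, $K$ or $\alpha$, while $c>0$ may depend on $\alpha$. A statement holds *for typical samples* if it holds on an event of probability at least $1-e^{-c\sqrt N}$ for the patterns and the cue. Probabilities inside such a statement refer to the thermal noise. By a union bound, it then holds for all $\binom KL$ mixtures at once.

### 2.1 The phase diagram in the regime $K=\Theta(N^{P-1})$

Let $\mathbf m$ be the $L\times L$ matrix of condensed magnetizations. The self-consistency equations of [13] are $\mathbf m=\mathcal F(\mathbf m)$, where

$$\mathcal F(\mathbf m)_\nu^a=\mathbb E\,\xi^\nu\tanh\Big[\beta\sum_{\mu\le L}\xi^\mu\varphi^a(\mathbf m_\mu)+\beta\theta h\Big]\tag{2.3}$$

and the average is over one site. We call a solution *stable* if all eigenvalues of $\nabla\mathcal F$ lie inside the unit circle. We call it *unstable* if at least one lies outside and none lies on the circle.

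**Theorem 1.** *Let $0<\beta<\infty$ and $K\le\alpha N^{P-1}$. For typical samples, the parallel dynamics has each of the following properties once $\alpha$ is small enough.*

*(i) With probability at least $1-e^{-cN}$, for all $t\le e^{cN}$,*

$$|\mathbf m(t+1)-\mathcal F(\mathbf m(t))|\le C\sqrt\alpha,\qquad \max_{a,\ \mu>L}|m_\mu^a(t)|\le C\sqrt\alpha .$$

*(ii) Fix a stable solution $\bar{\mathbf m}$ and a compact subset of its basin under $\mathcal F$. On the event in (i), a trajectory that enters this set comes within $C\sqrt\alpha$ of $\bar{\mathbf m}$ in a number of steps independent of $N$. It stays there until time $e^{cN}$.*

*(iii) Every unstable solution is the center of a ball, independent of $\alpha$ and $N$, with the following property. From any stopping time not exceeding $e^{cN}$, the probability that $\mathbf m(t)$ spends the next $kC\ln N$ steps in the ball is at most $2^{-k}+e^{-cN}$, for every integer $k\ge1$.*

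The proof is in Apps. A and B. Away from bifurcations, the two properties that define the disentangling region therefore hold for the actual network at load $\alpha N^{P-1}$.

As an example, take the point simulated in [13]: $L=3$, $P=4$, $D=8$, $\beta=10$, $\lambda=3.5$, $\theta=0.1$, with a clean cue. The mixture solution has all entries equal to $m$, where

$$4m=\tanh(3y+1)+\tanh(y+1),\qquad y=20m^3(1-14m^4).$$

This gives $m\approx0.478$. There $\nabla\mathcal F$ is a tensor product. Its eigenvalues are the products of one of

$$3y/m+560m^6,\qquad 3y/m-1120m^6$$

with one of

$$\operatorname{sech}^2(y+1),\qquad \tfrac14\big[3\operatorname{sech}^2(3y+1)+\operatorname{sech}^2(y+1)\big].$$

They are approximately $1.6$, $-1.5$, $0.5$ and $-0.5$, so the mixture is unstable. Within $10^{-2}$ of the identity matrix, every argument of $\tanh$ in (2.3) exceeds $18$ in modulus. Hence $\mathcal F$ contracts this neighborhood into itself, and the disentangled solution is stable.

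### 2.2 Complete disentanglement for any number of modules

Neither the stability criterion nor Theorem 1 determines where the network goes after leaving the mixture. To obtain a global guarantee we keep the fields (2.1) and change the schedule. For $a=1,\dots,L$ in turn, with the other modules frozen, we perform two operations.

1. *Competition.* Update module $a$ a number $t_*$ of times, each at $\beta=\gamma\sqrt N/|\hat h^a|$. The temperature is thus proportional to the root mean square of the current fields.
2. *Read-out.* Update module $a$ once at zero temperature.

**Theorem 2.** *Let $D=2P$, $\theta=0$ and $0<\lambda\le1/4$. For every sufficiently small $\gamma>0$ there are $\alpha_0,C>0$ such that the following holds for $\alpha\le\alpha_0$, $K\le\alpha N^{P-1}$, $t_*\le N$ and typical samples. With probability at least $1-C\exp[-t_*/(C\ln N)]$, there is a permutation $\pi$ of $\{1,\dots,L\}$ such that the final state satisfies*

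$$\#\{i:\sigma_i^a\ne\xi_i^{\pi(a)}\}\le C\alpha N,\qquad a=1,\dots,L.$$

The proof is in App. C. During the competition the ratios among the magnetizations are repeatedly raised to the power $P-1$. The repulsion makes the patterns already retrieved lose, and the thermal noise breaks the ties among the others.

### 2.3 The disentangling capacity

We call the $L!$ configurations $(\xi^{\pi(1)},\dots,\xi^{\pi(L)})$ *disentangled*.

**Theorem 3.** *Take $D,\theta,\lambda,\gamma$ as in Theorem 2. Each of the following holds with probability tending to one.*

*(i) Suppose $K/K_c\to\ell\in[0,1)$. Run the schedule with $t_*=\lceil\ln^2N\rceil$, and then $\lceil\log_2N\rceil$ parallel steps at zero temperature. The final state is exactly a disentangled configuration, and it is a fixed point.*

*(ii) If $K/K_c\to\ell\in(1,\infty)$, no disentangled configuration is a zero-temperature fixed point.*

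*(iii) If $K\ge\alpha N^{P-1}$ for some $\alpha>0$, there is $\delta=\delta(\alpha)>0$ with the following property. From any state within Hamming distance $\delta N$ of a disentangled configuration, an update of any module, at any temperature, leaves more than $\delta N$ errors with probability at least $1-e^{-cN}$.*

The proof is in App. D. Stability of a single pattern below $K_c$ is known [5,6], and the analogous converse for the pairwise model is in [19]. Part (i) shows that the same load is attained when the network starts from a noisy mixture and must find all of its constituents.

## 3 Application to noisy channels

In the protocol of [13], a token is a set $S$ of $L$ pattern labels. It is sent as

$$\operatorname{sign}\Big(\sum_{\mu\in S}\xi^\mu+T_{enc}\tilde u\Big),$$

with $\tilde u$ uniform on $[-1,1]^N$. A sign mask is also applied, but it commutes with the channel noise and the receiver removes it. The receiver disentangles the signal and matches the entrywise product of the modules against the codewords $c_S=\bigodot_{\mu\in S}\xi^\mu$.

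Suppose that the channel flips each bit independently with probability $f<1/2$. For any fixed $T_{enc}$, the received signal satisfies (2.2) with some $m_0>0$. By Theorem 2, the product of the modules lies within Hamming distance $CL\alpha N$ of $c_S$. By Hoeffding's inequality, all distinct codewords are at distance at least $N/3$, except with probability $K^{2L}e^{-N/18}$. For small $\alpha$ and $t_*=\lceil\ln^2N\rceil$, the decoding error therefore tends to zero, uniformly over the tokens.

The vocabulary has size $\Theta(N^{L(P-1)})$. For $L=3$ and $P=4$ this is of order $N^9$, compared with $N^3$ at linear load. The code rate is still $O(\ln N/N)$, and we make no claim about security.

## 4 Conclusion

Dense modular networks can disentangle mixtures at loads of the same order as their storage capacity. For exact recovery the two thresholds coincide, including the constant. For small $\alpha$, the low-load self-consistency equations continue to decide which states trap the dynamics, because the slow noise has a short memory.

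Some questions remain open. Our global guarantee uses the schedule of Sec. 2.2 and $D=2P$. For simultaneous updates at constant temperature we prove escape and trapping, but not that the modules always select different patterns. We also do not determine the largest admissible $\alpha$, and we keep $L$ fixed as $N$ grows.

## A Uniform control of the slow noise

We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a scalar or vector function $f$ of the spins, let

$$\partial_kf=\tfrac12\big(f|_{\sigma_k=1}-f|_{\sigma_k=-1}\big),\qquad [f]=\max_\sigma\|\partial f(\sigma)\|.$$

The derivative of the multilinear extension of $f$ is an average of the matrices $\partial f(\sigma)$. Therefore

$$|f(\sigma)-f(\sigma')|\le[f]\,|\sigma-\sigma'|.\tag{A.1}$$

Let $\chi$ be a smooth even function, equal to $1$ on $[-2,2]^L$ and to $0$ outside $[-3,3]^L$. For $N^{-1/2}\le\rho\le1$, define the truncated slow noise by

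$$\eta_i^a(\sigma)=\sum_{\mu>L}\xi_i^\mu\,\psi^a(\mathbf m_\mu^{(i)}),\qquad \psi^a(x)=\varphi^a(x)\chi(x/\rho).$$

It equals the contribution of the patterns $\mu>L$ to (2.1) on the set

$$\Omega_\rho=\{\sigma:\ |m_\mu^a|\le\rho\ \text{ for all } a \text{ and all }\mu>L\}.$$

**Lemma 1.** *For any $K$, with probability at least $1-e^{-N}$,*

$$[\eta]\le C\big(\sqrt{K/N^{P-1}}+\rho^{P-2}\big),\qquad \max_\sigma|\eta(\sigma)|\le[\eta]\sqrt{LN}.$$

*Proof.* The second bound follows from (A.1), since $\eta(-\sigma)=-\eta(\sigma)$.

For the first, fix $\sigma$ and group the sites by their type $(\sigma_i^1,\dots,\sigma_i^L)$. The matrix $\partial\eta$ splits into boundedly many blocks. Consider the block with rows in module $a$ and of type $q$, and columns in module $b$ and of type $q'$.

Take one pattern $\xi$, with magnetization vector $x\in\mathbb R^L$. Its contribution to entry $(i,j)$ vanishes for $i=j$. For $i\ne j$ it equals

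$$\xi_i\xi_j\,\Psi\Big(x-\frac{\xi_iq+\xi_jq'_b\mathsf e_b}{N}\Big),\qquad 
\Psi(x)=\frac{\psi^a(x+\mathsf e_b/N)-\psi^a(x-\mathsf e_b/N)}2,$$

where $\mathsf e_b$ is a coordinate vector. Expanding in the two displayed signs at fixed $x$ gives

$$\Psi_0\,\xi_i\xi_j+\Psi_1\,\xi_i+\Psi_2\,\xi_j+\Psi_3.$$

The coefficients depend on $x$ but not on $i,j$. They are finite differences of $\psi^a$ of orders $1,2,2,3$, with steps $O(1/N)$.

Set $\omega=\min(\rho,|x|+N^{-1/2})$. Within $O(1/N)$ of $x$ we have $|\nabla^k\psi^a|\le C\omega^{P-1-k}$ for $k\le3$. Since $\omega\ge N^{-1/2}$,

$$|\Psi_0|+\sqrt N\,(|\Psi_1|+|\Psi_2|)+N|\Psi_3|\le C\omega^{P-2}/N.$$

Let $Q$ be the bilinear form of this contribution on unit vectors $u,v$ supported on the block. Including the correction for the missing diagonal, we get

$$|Q|\le\frac CN\,\omega^{P-2}(1+|u\cdot\xi|)(1+|v\cdot\xi|).$$

Moreover $\mathbb EQ=0$, because $\xi_i$ is independent of $\mathbf m^{(i)}$ at every configuration.

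The variables $u\cdot\xi$, $v\cdot\xi$ and $\sqrt N|x|$ are sub-Gaussian. Bound $\omega^{k(P-2)}$ by $\rho^{(k-2)(P-2)}\omega^{2(P-2)}$ and apply Cauchy–Schwarz. For $k\ge2$ this gives

$$\mathbb E|Q|^k\le k!\,CN^{-P}\big(C\rho^{P-2}/N\big)^{k-2}.$$

By Bernstein's inequality, the sum over the patterns exceeds $C(\sqrt{KN^{-P}z}+\rho^{P-2}z/N)$ in modulus with probability at most $2e^{-z}$.

The operator norm is at most twice the maximum of the form over two $1/4$-nets, each of size at most $9^N$. Take $z$ to be a large multiple of $N$. A union bound over the nets, the blocks and the $2^{LN}$ configurations concludes the proof. ∎

For $K\le\alpha N^{P-1}$ we set $\rho=\alpha^{1/4}$, so that $[\eta]\le C\sqrt\alpha$. A sample is *typical* if this bound holds and the empirical frequencies of $(\xi_i^1,\dots,\xi_i^L,h_i,\xi_i^\mu)$ are within $N^{-1/4}$ of their means for every $\mu$. By Lemma 1 and Hoeffding's inequality, this has probability at least $1-e^{-c\sqrt N}$.

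We call a field $\zeta(\sigma)$ *$\varepsilon$-small* if $[\zeta]\le\varepsilon$ and $\max_\sigma|\zeta|\le\varepsilon\sqrt N$. Replacing $\mathbf m_\mu^{(i)}$ by $\mathbf m_\mu$ for $\mu\le L$ changes each field by $O(1/N)$. The discrete derivatives of this change are $O(1/N)$ at site $i$ and $O(N^{-2})$ elsewhere. Hence, on $\Omega_\rho$,

$$\hat h_i^a=\sum_{\mu\le L}\xi_i^\mu\varphi^a(\mathbf m_\mu)+\theta h_i+\tilde\eta_i^a,\tag{A.2}$$

where $\tilde\eta$ is defined on all configurations and is $C\sqrt\alpha$-small.

## B Loss of memory and escape from unstable states

Fix a typical sample. If a single module evolves, let $\Xi$ be the $N\times L$ matrix of condensed patterns. If all modules evolve, let $\Xi$ be block diagonal with $L$ such blocks. In both cases $m(\sigma)=\Xi^{\mathsf T}\sigma/N$ and $\|\Xi\|\le C\sqrt N$.

Let $\pi_H$ be the product measure with means $\tanh H_i$, and let $H^0=\beta\theta h$ in each evolving module. For a fixed smooth map $Y$ and an $\varepsilon$-small field $\zeta$, we study the chain

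$$\sigma_{t+1}\sim\pi_{\Xi y_t+H^0+\zeta(\sigma_t)},\qquad y_t=Y(m_t),\quad m_t=m(\sigma_t).\tag{B.1}$$

Let $\mathsf T_y$ be the transition operator obtained by holding $y_t$ at the value $y$. Define, module by module,

$$G(y)=\mathbb E\,\xi\tanh(y\cdot\xi+\beta\theta h),\qquad F=G\circ Y.$$

The matrix $\nabla G$ is positive definite. Typicality and the bound $N^{-1}\sum_i|\zeta_i|\le C\varepsilon$ give, uniformly in $\sigma$ and $y$,

$$\mathsf T_ym(\sigma)=G(y)+O(\varepsilon),\qquad \nabla_y\mathsf T_ym(\sigma)=\nabla G(y)+O(\varepsilon).\tag{B.2}$$

The second matrix is also the covariance of $\sqrt N\,m$ after one update. In the same way, each non-condensed magnetization has conditional mean $O(\varepsilon)$. By Hoeffding's inequality, except with probability $CKe^{-N\varepsilon^2/2}$ per step,

$$|m_{t+1}-F(m_t)|\le C\varepsilon,\qquad \max_{a,\ \mu>L}|m_\mu^a(t+1)|\le C\varepsilon.\tag{B.3}$$

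**Lemma 2.** *For a scalar function $f$ and $\varepsilon\le1/4$,*

$$\operatorname{Var}_{\pi_H}f\le[f]^2,\qquad |\pi_Hf-\pi_{H'}f|\le[f]\,|H-H'|,\qquad [\mathsf T_yf]\le2\varepsilon[f].$$

*Proof.* The first bound is the Efron–Stein inequality. The second follows from $\partial_{H_k}\pi_Hf=\operatorname{sech}^2(H_k)\,\pi_H(\partial_kf)$.

For the third, let $H$ be the field at $\sigma$, and let $H_i+\Delta_{ik}$ be the field after spin $k$ is flipped. Since $y$ is held fixed, $\|\Delta\|\le2\varepsilon$. Let $\epsilon_i$ be the spins, centered and normalized under $\pi_H$. The density of the new product measure with respect to $\pi_H$ is

$$R_k=\prod_i(1+U_{ik}\epsilon_i),\qquad U_{ik}=\frac{\sinh\Delta_{ik}}{\cosh(H_i+\Delta_{ik})}.$$

We have $|U_{ik}-\Delta_{ik}\operatorname{sech}H_i|\le\Delta_{ik}^2$. The row and column sums of $(\Delta_{ik}^2)$ are at most $4\varepsilon^2$. Schur's test then gives $\|U\|\le2\varepsilon+4\varepsilon^2\le3\varepsilon$.

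Products of distinct $\epsilon_i$ are orthonormal. Thus, for a unit vector $v$,

$$\pi_H\Big[\Big(\sum_kv_k(R_k-1)\Big)^2\Big]\le\sum_{n\ge1}\frac1{n!}\Big|U^{\otimes n}\sum_kv_k\mathsf e_k^{\otimes n}\Big|^2\le e^{9\varepsilon^2}-1\le16\varepsilon^2 .$$

Finally,

$$\partial_k\mathsf T_yf(\sigma)=-\tfrac12\sigma_k\,\pi_H\big[(f-\pi_Hf)(R_k-1)\big].$$

Cauchy–Schwarz and the variance bound give $|\partial\mathsf T_yf(\sigma)|\le2\varepsilon[f]$. ∎

**Lemma 3.** *Let $A$ be a matrix with an eigenvalue outside the unit circle and none on it. There is $\delta=\delta(A)>0$ with the following property. Suppose that a closed ball $\mathcal B$, of center $m^\circ$ and radius $r$, satisfies*

$$\sup_{\mathcal B}\|\nabla F-A\|\le\delta,\qquad |F(m^\circ)-m^\circ|\le\delta r.$$

*Then, for sufficiently small $\varepsilon$, the exit time $\tau$ of $m_t$ from $\mathcal B$ obeys $\mathbb P(\tau>kC\ln N)\le2^{-k}$ for all integers $k\ge1$. The bound is uniform in $\zeta$ and in the initial configuration.*

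*Proof.* *Reference state.* The operator $\mathsf T_y$ has positive entries. It therefore has a unique stationary law $\nu_y$, which is continuous in $y$. By (B.2), $\nu_y(m)=G(y)+O(\varepsilon)$. On $|x|\le r$, the map

$$x\mapsto(1-A)^{-1}\big[\nu_{Y(m^\circ+x)}(m)-m^\circ-Ax\big]$$

has modulus at most $\|(1-A)^{-1}\|(2\delta r+C\varepsilon)$. This is at most $r$ for small $\delta$ and $\varepsilon$. Brouwer's theorem gives $m^*\in\mathcal B$ such that $\nu_{y^*}(m)=m^*$, where $y^*=Y(m^*)$.

*Memory of the slow noise.* Put $\kappa=\sqrt{2\varepsilon}\le1/2$ and

$$f_k=\sqrt N\,(\mathsf T_{y^*}^km-m^*),\qquad e_t=f_0(\sigma_t),\qquad M_t=\sum_{k\ge1}\kappa^{-k}|f_k(\sigma_t)|.$$

Lemma 2, applied to each component, gives $[f_k]\le C\kappa^{2k}$. Since $\nu_{y^*}(f_k)=0$, (A.1) gives $|f_k|\le C\sqrt N\kappa^{2k}$. In particular $|e_t|+M_t\le C\sqrt N$.

Define the thermal increments

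$$W^k_{t+1}=f_k(\sigma_{t+1})-\mathsf T_{y_t}f_k(\sigma_t),\qquad W'_{t+1}=\sum_{k\ge1}\kappa^{-k}|W_{t+1}^k|.$$

By Lemma 2, their conditional means satisfy $\mathbb E|W^0_{t+1}|\le C$ and $\mathbb EW'_{t+1}\le C\kappa$.

Let $t<\tau$. Then $|\Xi(y_t-y^*)|\le C|e_t|$, so Lemma 2 gives

$$|\mathsf T_{y_t}f_k-f_{k+1}|\le C\kappa^{2k}|e_t|.$$

For $k=0$, (B.2) gives the more precise expression

$$\mathsf T_{y_t}f_0-f_1=\sqrt N\,[F(m_t)-F(m^*)]+O(\varepsilon|e_t|).$$

Consequently,

$$\begin{aligned}
|e_{t+1}-Ae_t-W^0_{t+1}|&\le(\delta+C\varepsilon)|e_t|+\kappa M_t,\\
M_{t+1}&\le\kappa M_t+C\kappa|e_t|+W'_{t+1}.
\end{aligned}\tag{B.4}$$

Unlike (B.3), these bounds resolve the magnetizations on the scale $N^{-1/2}$.

*Expansion.* Let $|e|_u$ and $|e|_s$ be adapted norms of the unstable and stable components of $e$. For some $\vartheta\in(0,1/3)$ they satisfy

$$|Ae|_u\ge(1+3\vartheta)|e|_u,\qquad |Ae|_s\le(1-3\vartheta)|e|_s.$$

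Set $X_t=|e_t|_u$, $Z_t=|e_t|_s+M_t$ and $w_t=|W_t^0|_u+|W_t^0|_s+W'_t$. The conditional mean of $w_t$ is at most a constant $C_1$ independent of $\varepsilon$. Choose $\delta$ small in terms of $A$, and then $\varepsilon$ small. For $t<\tau$, (B.4) implies

$$\begin{aligned}
X_{t+1}&\ge(1+3\vartheta)X_t-\vartheta(X_t+Z_t)-w_{t+1},\\
Z_{t+1}&\le(1-3\vartheta)Z_t+\vartheta(X_t+Z_t)+w_{t+1}.
\end{aligned}\tag{B.5}$$

Hence $V_t=X_t-Z_t$ satisfies $V_{t+1}\ge(1+\vartheta)V_t-2w_{t+1}$.

Let $R=8C_1/\vartheta$, and suppose that $V_t\ge R$ at a stopping time. By Markov's inequality, with conditional probability at least $1/2$,

$$2\sum_{j\ge1}(1+\vartheta)^{-j}w_{t+j}\le R/2.$$

On this event $V_{t+j}\ge(1+\vartheta)^jR/2$ until the exit. As $V\le C\sqrt N$, the exit occurs within $C\ln N$ steps.

*Reaching the level $R$.* Let $\tau'$ be the first time at which the chain has left $\mathcal B$ or $V_t\ge R$. For $t<\tau'$ we have $X_t<Z_t+R$, and (B.5) gives

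$$Z_{t+1}\le(1-\vartheta)Z_t+\vartheta R+w_{t+1}.$$

Thus $\mathbb E[Z_{t_1};\tau'>t_1]\le2R$ for a suitable $t_1=\lceil C\ln N\rceil$. With probability at least $1/2$, either $\tau'\le t_1$, or $\tau'>t_1$ with $Z_{t_1}\le4R$ and $X_{t_1}\le5R$.

In the second case, (B.4) gives

$$V_{t_1+1}\ge|W^0_{t_1+1}|_u-|W^0_{t_1+1}|_s-W'_{t_1+1}-C_2R,$$

with $C_2$ independent of $\varepsilon$. Conditionally on the past, $W^0_{t_1+1}$ is a sum of independent centered vectors of size $O(N^{-1/2})$. By (B.2), its covariance lies in a fixed compact set of positive definite matrices. By the Lindeberg central limit theorem, it falls in the nonempty open set

$$\{W:\ |W|_u-|W|_s>(C_2+1)R+1\}$$

with probability at least $2p$, where $p>0$ is independent of $N$ and $\varepsilon$. For small $\varepsilon$ we also have $\mathbb P(W'_{t_1+1}>1)\le C\kappa\le p$.

It follows that $\tau'\le t_1+1$ with probability at least $p/2$. Therefore $\tau\le C\ln N$ with probability at least $p/4$, from any initial configuration. The Markov property completes the proof. ∎

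*Proof of Theorem 1.* By (A.2), the parallel dynamics agrees on $\Omega_\rho$ with (B.1), where

$$Y(\mathbf m)^a_\mu=\beta\varphi^a(\mathbf m_\mu),\qquad F=\mathcal F,\qquad \varepsilon=C\sqrt\alpha.$$

The initial state belongs to $\Omega_\rho$, and $C\varepsilon\le\rho$ for small $\alpha$. By (B.3), the two chains can be coupled to agree for exponentially many steps, except with exponentially small probability. This gives (i).

A bounded number of iterations of $\mathcal F$ maps the compact set in (ii) well inside a neighborhood of $\bar{\mathbf m}$ on which $\mathcal F$ contracts an adapted norm. For small $\alpha$, the same holds for any sequence obeying (i). The subsequent errors sum geometrically, which gives (ii).

For (iii), apply Lemma 3 with $A$ equal to $\nabla\mathcal F$ at the unstable solution, and $r$ small. ∎

## C Competition within one module

We prove Theorem 2 by induction on $a$. Suppose that each module $b<a$ is within Hamming distance $C\alpha N$ of a different constituent. We call the labels of these constituents *taken*, and the remaining labels $\mu\le L$ *free*. The modules $b>a$ still equal $h$.

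*Reduction to (B.1).* Let $m\in\mathbb R^L$ collect the condensed magnetizations of module $a$, and set

$$\phi_\mu(m)=\frac P2\,g_\mu m_\mu^{P-1},\qquad g_\mu=1-2\lambda(L-a)m_0^P-2\lambda\,\mathbf 1\{\mu\text{ taken}\}.$$

Bessel's inequality gives $Lm_0^2\le1$, so all $g_\mu$ are positive. The free labels share the largest value.

Since $D=2P$, the actual coefficient in (A.2) is $1-2\lambda\sum_{b\ne a}(m_\mu^b)^P$. It differs from $g_\mu$ by $O(\alpha)+o(1)$. Thus, on $\Omega_\rho$, the field $\hat h^a$ agrees with a function $v(\sigma^a)$ that differs from $v_0=\Xi\phi(m)$ by a $C\sqrt\alpha$-small field.

Let $\phi_*=\min_{|m|\ge\gamma/2}|\phi(m)|$. Choose a smooth function $B$ with $B(q)=\gamma/\sqrt q$ for $q\ge\phi_*^2/4$, and put

$$\mathcal N(v)=B(|v|^2/N)\,v.$$

For small $\alpha$, we have $\beta\hat h^a=\mathcal N(v)$ whenever $\sigma\in\Omega_\rho$ and $|m|\ge\gamma/2$.

On $|v|\le C\sqrt N$, the first and second derivatives of $\mathcal N$ have norms $O(1)$ and $O(N^{-1/2})$. Since $|\partial_kv|\le C\sqrt\alpha$, Taylor's formula gives

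$$|\partial_k\mathcal N(v)-\nabla\mathcal N(v)\,\partial_kv|\le C\alpha/\sqrt N.$$

These errors form a matrix of Frobenius norm $O(\alpha)$, and the same holds for $v_0$. Also $[v_0]\le C$ and $\|\nabla\mathcal N(v)-\nabla\mathcal N(v_0)\|\le C\sqrt\alpha$. Hence $\mathcal N(v)-\mathcal N(v_0)$ is $C\sqrt\alpha$-small.

Finally, $\Xi^{\mathsf T}\Xi/N=1+o(1)$. So $\mathcal N(v_0)$ differs by an $o(1)$-small field from $\Xi Y(m)$, where $Y=B(|\phi|^2)\phi$. The chain with field $\mathcal N(v)$ therefore has the form (B.1), with $H^0=0$ and $\varepsilon=C_\gamma\sqrt\alpha$.

*The limiting map.* Put $u=m/\gamma$ and $F_0=\phi/|\phi|$, which is homogeneous of degree zero. For $|u|\ge1/2$ we have $F(m)=G(\gamma F_0(u))$. Here $G(y)=y+O(|y|^3)$ and $\nabla G(y)=1+O(|y|^2)$.

Take $\gamma\le m_0$, and then $\alpha$ so small that $\varepsilon\le\gamma^3$. On the event (B.3),

$$u_{t+1}=F_0(u_t)+O(\gamma^2),\qquad \nabla F(\gamma u)=\nabla F_0(u)+O(\gamma^2),\tag{C.1}$$

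with constants independent of $\gamma$. In particular $|u_t|=1+O(\gamma^2)$ for $t\ge1$, and the state remains in $\Omega_\rho$. Except with probability $e^{-cN}$, the chain thus agrees with the actual schedule for all $t\le N$.

Introduce the coordinates

$$z_\mu(u)=\frac{g_\mu^{1/(P-2)}u_\mu}{\max_\nu g_\nu^{1/(P-2)}|u_\nu|}.$$

They are Lipschitz near the unit sphere and satisfy $z_\mu(F_0(u))=z_\mu(u)^{P-1}$. Hence

$$z_\mu(t+1)=z_\mu(t)^{P-1}+O(\gamma^2).\tag{C.2}$$

Initially $z_\mu=1-o(1)$ for the free labels. For the taken labels, $z_\mu$ tends to a constant in $(0,1)$, because $\lambda>0$.

Each nonempty set $I$ of free labels gives a fixed point $u^I=\mathbf 1_I/\sqrt{|I|}$ of $F_0$. Its Jacobian is

$$A_I=(P-1)\big(\operatorname{diag}\mathbf 1_I-u^I(u^I)^{\mathsf T}\big).$$

If $|I|\ge2$, the eigenvalues are $0$ and $P-1$.

*Choice of constants.* Let $\delta$ be the minimum of $\delta(A_I)$ over all $I\subset\{1,\dots,L\}$ with $|I|\ge2$. We make three choices, in this order.

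1. Choose $r\le1/4$ so that $\|\nabla F_0-A_I\|\le\delta/2$ on each ball $\mathcal B_I$ of center $u^I$ and radius $r$. For each free $\nu$, require also that $\phi_\nu-\sum_{\mu\ne\nu}|\phi_\mu|\ge g_\nu$ on $\mathcal B_{\{\nu\}}$.
2. Choose $\iota\le1/2$ so that the taken labels start below $1-\iota$. Require also that $u\in\mathcal B_I$ whenever $\big||u|-1\big|\le\iota$, $z_\mu>1-\iota$ on $I$, and $|z_\mu|\le\iota$ off $I$.
3. Choose $\gamma$ small in terms of $\delta,r,\iota$, and then $\alpha$ small in terms of $\gamma$.

By (C.1) and the bound $|F(\gamma u^I)-\gamma u^I|\le C\gamma^3$, Lemma 3 applies to $\gamma\mathcal B_I$ whenever $|I|\ge2$. There are finitely many stages and sets of taken labels, so the same $\gamma$ and $\alpha_0$ serve for all of them.

*Elimination.* Call $\mu$ *active* if $z_\mu>1-\iota$ and *eliminated* if $|z_\mu|\le1-\iota$. By (C.2), an active coordinate is still positive after one step. An eliminated coordinate obeys

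$$|z_\mu(t+1)|\le(1-\iota)|z_\mu(t)|+\iota^2/2.$$

It therefore stays eliminated, and satisfies $|z_\mu|\le\iota$ after a bounded number $t_0$ of steps. Every label is thus always active or eliminated. The active set can only shrink and contains only free labels. It is never empty, since $\max_\mu|z_\mu|=1$.

If the active set has been $I$ for $t_0$ steps, then $u_t\in\mathcal B_I$ until that set changes. For $|I|\ge2$, Lemma 3 forces a change within $kC\ln N$ further steps, except with probability $2^{-k}$. There are at most $L-1$ changes. So, after enlarging $C$, for $t_*\ge kC\ln N$ we have $u_{t_*}\in\mathcal B_{\{\nu\}}$ for some free $\nu$, except with probability $L2^{-k}+e^{-cN}$.

*Read-out.* By the choice of $r$, at that time $\xi_i^\nu(v_0)_i\ge g_\nu\gamma^{P-1}$ at every site. A zero-temperature update can therefore err only where $|v_i-(v_0)_i|\ge g_\nu\gamma^{P-1}$. Since $|v-v_0|^2\le C\alpha N$, there are at most $C_\gamma\alpha N$ such sites.

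This completes the induction. Taking $k=\lfloor t_*/(C\ln N)\rfloor$ and summing the failure probabilities over the $L$ stages proves Theorem 2. ∎

## D Exact recovery and upper bounds on the load

By the symmetry among the modules, it suffices to consider $\sigma^\star=(\xi^1,\dots,\xi^L)$. We condition on these $L$ patterns, whose mutual overlaps are $o(1)$ with probability tending to one. Uniformly in $i$ and $a$,

$$\xi_i^a\hat h_i^a(\sigma^\star)=\frac P2+o(1)+S_i^a,\qquad S_i^a=\xi_i^a\sum_{\mu>L}\xi_i^\mu\varphi^a(\mathbf m_\mu^{(i)}).$$

The hetero-associative part of $\varphi^a$ has higher degree, so it does not affect the leading moments. Each summand therefore has variance $(1+o(1))s^2/K$, where

$$s^2=\frac{P^2}4(2P-3)!!\,\frac K{N^{P-1}}=\frac{P^2}{8\ln N}\,\frac K{K_c}.$$

Its fourth moment is $O(N^{2-2P})$.

**Lemma 4.** *If $K/K_c\to\ell\in[0,\infty)$, then $\min_iS_i^a\to-\frac P2\sqrt\ell$ in probability.*

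*Proof.* Fix $\epsilon\in(0,1)$ and split the sites into blocks $I$ of size of order $N^{1-\epsilon}$. Let $\mathbf m_\mu^{(I)}$ omit the whole block. For $i\in I$, define $\tilde S_i^a$ as $S_i^a$ with $\mathbf m_\mu^{(I)}$ in place of $\mathbf m_\mu^{(i)}$.

By Hoeffding's inequality, with probability tending to one, all $\mu>L$, all $I$ and all $i\in I$ satisfy

$$|\mathbf m_\mu^{(I)}|\le N^{-1/2}\ln N,\qquad |\mathbf m_\mu^{(i)}-\mathbf m_\mu^{(I)}|\le N^{-(1+\epsilon)/2}\ln N.$$

Given the entries at the other sites, $S_i^a-\tilde S_i^a$ is a Rademacher sum. When these bounds hold, its variance is at most $N^{-\epsilon}\ln^CN$. Hence $\max_i|S_i^a-\tilde S_i^a|\to0$ in probability.

Given the entries outside $I$, the variables $\tilde S_i^a$, $i\in I$, are independent and identically distributed Rademacher sums. Their variance is

$$s_I^2=\sum_{\mu>L}\varphi^a(\mathbf m_\mu^{(I)})^2.$$

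Since $\operatorname{Var}s_I^2\le CN^{1-P}$, Chebyshev's inequality gives $s_I^2=s^2+o(1/\ln N)$ for all blocks at once.

If $x>\frac P2\sqrt\ell$, then $\tilde S_i^a<-x$ has conditional probability at most $e^{-x^2/(2s_I^2)}=o(1/N)$. So no site falls below $-x$. For $\ell=0$ this and symmetry suffice.

Now let $\ell>0$ and $0<x<\frac P2\sqrt{(1-\epsilon)\ell}$. The Berry–Esseen error is at most a constant times the largest coefficient divided by $s_I$. This is $O(N^{-(P-1)/2}\ln^CN)=o(1/N)$. The conditional probability that $\tilde S_i^a<-x$ is thus

$$N^{-4x^2/(P^2\ell)+o(1)}\gg1/|I|.$$

By conditional independence, some site of $I$ falls below $-x$ with probability tending to one. Let $\epsilon\to0$. ∎

*Proof of Theorem 3.* By Lemma 4, the smallest aligned field at $\sigma^\star$ tends to $\frac P2(1-\sqrt\ell)$. This proves (ii).

For (i), all aligned fields at $\sigma^\star$ exceed some constant $2\Delta>0$ with probability tending to one. We use an error-contraction argument in the spirit of [20]. Since $K=o(N^{P-1})$, Theorem 2 and Lemma 1 apply with $\alpha$ as small as we wish.

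Let $\sigma$ be at Hamming distance $n\le C\alpha N$ from $\sigma^\star$. Both configurations lie in $\Omega_\rho$. The condensed parts of their fields differ by at most $C\alpha<\Delta$ at each neuron. By (A.1),

$$|\eta(\sigma)-\eta(\sigma^\star)|^2\le C\alpha n.$$

One parallel step at zero temperature therefore leaves at most $C\alpha n/\Delta^2\le n/2$ errors. The schedule delivers $n\le C\alpha N<N$, so no error remains after $\lceil\log_2N\rceil$ steps.

For (iii), constants may depend on $\alpha$, and $s$ is bounded away from zero. The condensed part of every field is bounded by a constant $C_0$. Choose a constant $x$ such that $xs\ge C_0+s$.

For $i\ne j$, consider the summands of $S_i^a$ and $S_j^a$ coming from one pattern. Averaging over $\xi_i^\mu$ and $\xi_j^\mu$ gives a product of two first differences of $\varphi^a$. Their covariance is therefore $O(N^{-P})$, which is smaller than their variance by a factor of order $1/N$. By Lyapunov's central limit theorem, $(S_i^a,S_j^a)/s$ converges to a pair of independent standard Gaussians, uniformly in $i\ne j$. By Chebyshev's inequality, the fraction of sites with $S_i^a\le-xs$ tends in probability to the Gaussian tail $p>0$ at $x$.

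Apply Lemma 1 with $\rho=1$, for which the truncation has no effect. It gives $[\eta]\le Cs$. If $\sigma$ is within Hamming distance $\delta N$ of $\sigma^\star$, then by (A.1) the slow noise changes by $s$ or more at no more than $C\delta N$ neurons. For small $\delta$, every module thus has at least $pN/2$ neurons whose field opposes the target pattern.

At any temperature, an update makes each of these neurons wrong with probability at least $1/2$, independently. By Hoeffding's inequality, it leaves more than $pN/5$ errors with probability at least $1-e^{-cN}$. Taking $\delta\le p/5$ proves (iii). ∎
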